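# Bounded and quasi-periodic solutions of a two-component Burgers hierarchy without the finite-gap ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We represent every bounded complex solution on $\mathbb R^2$ of the two-component Burgers system, and of each even-order flow in its hierarchy, by Fredholm determinants. No algebro-geometric ansatz is made, so all quasi-periodic solutions are covered. A bounded solution with one period is automatically of finite type, with a genus bound whose order is sharp for the second-order system. When its curve is nonsingular, both components are given by theta functions. In particular, quasi-periodic solutions with two frequencies are of finite type. We show that those with four frequencies need not be, and that the results fail for all odd-order flows.

**Keywords:** quasi-periodic solutions; Fredholm determinant; theta function; Weyl function

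## 1 Introduction

The algebro-geometric method produces quasi-periodic solutions of soliton equations from Riemann surfaces [2, 3, 4]. It begins by assuming that the Lax equations have a matrix solution that is polynomial in the spectral parameter. Solutions with this property are said to be of finite type. Pan, Xia and Chen [1] applied the method to a two-component generalization of Burgers equation, assuming finite type and a nonsingular curve with a branch point at the origin. Such results do not say which solutions are of finite type, or what the other solutions look like.

We address both questions for the system

$$u_t=2u_{xx}+(4uv-2u^2)_x,\qquad v_t=-2v_{xx}+(2v^2-4uv)_x, \tag{1.1}$$

and for its hierarchy. This is Levi's system [5], and $u=0$ gives Burgers equation. It is the system that belongs to the spectral problem of [1]. The one printed there differs from it through a sign error (Remark 2.1).

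We prove that every bounded complex solution of an even-order flow has the form

$$u=\partial_x\ln(\tau/\tau_1),\qquad v=\partial_x\ln(\tau/\tau_2),$$

where $\tau,\tau_1,\tau_2$ are explicit entire functions of $(x,t)$. If the solution has a period $(X,T)\ne(0,0)$, it is of finite type. For (1.1) its genus is at most $C(1+|X|M+|T|M^2)$, where $M$ bounds $|u|$ and $|v|$. Both results come from one observation: for every large spectral parameter, at least one of the two Lax equations has an exponential dichotomy.

The closest finite-type theorems concern elliptic equations. Pinkall and Sterling [6] and Hitchin [7] treated doubly periodic solutions of the sinh-Gordon equation. Hauswirth, Kilian and Schmidt [8] treated bounded solutions on a cylinder, using the finite dimension of a space of Jacobi fields. Real bounded entire solutions of the scalar Burgers equation have a Hopf–Cole representation; see Gallay and Scheel [9].

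The passage from a loop factorization to a determinant is due to Segal and Wilson [10]; see also [11]. Johnson [12] related their KdV solutions to Weyl functions at infinity, and Domrin [13] studied local holomorphic solutions with convergent or Gevrey scattering data. What is new here is that boundedness on the real plane forces this convergence, with no assumption of periodicity, reality or analyticity.

Section 2 sets up the hierarchy. Section 3 proves that the Weyl functions are holomorphic at infinity, and Section 4 derives the determinant formula. Section 5 contains the finite-type theorem and the theta function formula. Section 6 shows by examples how far these results can go.

## 2 The hierarchy and its Lax pairs

All solutions are smooth, complex-valued and defined on $\mathbb R^2$. A solution is *quasi-periodic with $d$ frequencies* if it is a smooth function on $\mathbb R^d/2\pi\mathbb Z^d$ evaluated at $x\mathbf k+t\boldsymbol\omega$, for some $\mathbf k,\boldsymbol\omega\in\mathbb R^d$. We write $\partial=\partial_x$ and $\sigma=\operatorname{diag}(1,-1)$.

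Put $z=\lambda^2$ and conjugate the spectral problem (2.5) of [1] by $\begin{pmatrix}\lambda&0\\1&1\end{pmatrix}$. It becomes

$$\psi_x=U\psi,\qquad U=\frac{u-v-z}{2}\,\sigma+\begin{pmatrix}0&u\\v&0\end{pmatrix}. \tag{2.1}$$

The ratios $\phi=\psi_2/\psi_1$ and $\chi=\psi_1/\psi_2$ satisfy

$$\phi_x=v+(z-u+v)\phi-u\phi^2,\qquad \chi_x=u-(z-u+v)\chi-v\chi^2. \tag{2.2}$$

These equations have unique formal solutions $\phi=-vz^{-1}+\cdots$ and $\chi=uz^{-1}+\cdots$. If $\partial^iu$ and $\partial^iv$ are given weight $i+1$, the coefficients of $z^{-j}$ are differential polynomials of weight $j$. Set

$$F=\begin{pmatrix}1&\chi\\\phi&1\end{pmatrix},\qquad \Sigma=F\sigma F^{-1}=\frac1{1-\phi\chi}\begin{pmatrix}1+\phi\chi&-2\chi\\2\phi&-1-\phi\chi\end{pmatrix}.$$

By (2.2), the matrix $F^{-1}UF-F^{-1}F_x$ is diagonal, so $\Sigma_x=[U,\Sigma]$.

Let $f_j$ and $h_j$ be the coefficients of $z^{-j}$ in $\Sigma_{12}$ and $\Sigma_{21}$. For $n\ge2$ consider

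$$\psi_t=V\psi,\qquad V=(z^n\Sigma)_++\delta\sigma. \tag{2.3}$$

Here $(\cdot)_+$ retains the nonnegative powers of $z$, and $\delta(x,t)$ is fixed by $V_{11}|_{z=0}=(f_n-h_n)/2$.

The polynomial $V_x-[U,V]$ is $O(1)$ at infinity, because $\Sigma_x=[U,\Sigma]$. It is therefore independent of $z$. Evaluating at $z=0$ shows that $U_t-V_x+[U,V]=0$ is equivalent to the *flow of order $n$*,

$$u_t=f_{n,x}+vf_n-uh_n,\qquad v_t=h_{n,x}+uh_n-vf_n. \tag{2.4}$$

The linear terms on the right are $2(-\partial)^nu$ and $-2\partial^nv$. The other terms contain only derivatives of order less than $n$. The flow is invariant under the scaling

$$(u,v)(x,t)\mapsto\mu\,(u,v)(\mu x,\mu^nt),\qquad\mu>0. \tag{2.5}$$

For $n=2$ we have $f_2=2u_x-2u(u-v)$ and $h_2=-2v_x-2v(u-v)$, and (2.4) is (1.1).

Given a solution of (2.4), let $E(x,t,z)$ be the matrix solution of (2.1) and (2.3) with $E(0,0,z)=I$. It is entire in $z$ and $\det E=1$. At $z=0$ the vector $(1,-1)^T$ is an eigenvector of both $U$ and $V$. Hence

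$$E(x,t,0)\binom{1}{-1}=e^{-\tilde g}\binom1{-1},\qquad \tilde g_x=\frac{u+v}2. \tag{2.6}$$

**Remark 2.1.** The system printed in [1] is

$$u_t=2u_{xx}+4u_xv,\qquad v_t=-2v_{xx}-4uu_x+4vv_x-4u_xv.$$

Its right sides differ from those of (1.1) by $\pm4u(u-v)_x$. The $(2,1)$ entry of the zero curvature equation requires the term $\frac12S^{(1)}_{mx}$ in formula (2.7) of [1] to have the opposite sign. With that correction one obtains (1.1).

The correction matters, since the printed system has no nonconstant real quasi-periodic solution. To see this, translate such a solution within its orbit closure on the torus so that $u$ attains its maximum at the origin. The strong maximum principle makes $u$ constant for $t\le0$, and hence everywhere by recurrence. The same argument with time reversed then applies to $v$.

A solution is of *finite type* if there is a traceless matrix polynomial $W=\sigma z^{N+1}+\cdots$, with smooth coefficients, such that

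$$W_x=[U,W],\qquad W_t=[V,W], \tag{2.7}$$

and $(1,-1)^T$ is an eigenvector of $W|_{z=0}$. The last condition can always be met by multiplying $W$ by $z$. We call the least possible $N$ the *genus*. The polynomial $Q(z)=-\det W$ is independent of $x$ and $t$. The ansatz of [1] corresponds to the case $Q(0)=0$.

**Lemma 2.1.** *If $W$ is as in (2.7), then $W=\rho\Sigma$, where $\rho=z^{N+1}+\cdots$ is a Laurent series with constant coefficients and $\rho^2=Q$.*

**Proof.** Each off-diagonal entry $y$ of $F^{-1}WF$ satisfies $y_x=(\pm z+O(1))y$. Comparing highest powers of $z$ gives $y=0$. Thus $F^{-1}WF=\rho\sigma$, and taking determinants gives $\rho^2=Q$. $\square$

## 3 The Weyl functions at infinity

In Sections 3–5 the order $n$ is even, and $C$ denotes constants depending only on $n$. We first pass from a bound on the solution to a bound on the coefficients of $V$, by the doubling method of [14].

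**Lemma 3.1.** *If $(u,v)$ solves (2.4) and $|u|,|v|\le1$, then $|\partial^ju|,|\partial^jv|\le C$ for $0\le j<n$.*

**Proof.** Put $m=\max_{j<n}\max(|\partial^ju|,|\partial^jv|)^{1/(j+1)}$. Suppose that $m$ takes arbitrarily large values on such solutions.

Starting from any point where $m>0$, we can find a point $(x_0,t_0)$, with a value $m_0$ at least as large, such that $m\le2m_0$ on the box
$$|x-x_0|\le m_0^{-1},\qquad |t-t_0|\le m_0^{-n}.$$
Otherwise we could keep moving to points where $m$ doubles. Those points would converge, contradicting the continuity of $m$.

Translating and rescaling by (2.5), we obtain a sequence of solutions with $m(0,0)=1$, with $m\le2$ on $[-1,1]^2$, and with $u,v\to0$ uniformly. On this square, $(\partial_t-2\partial^n)u$ and $(\partial_t+2\partial^n)v$ are uniformly bounded.

Since $n$ is even, each of these two operators is parabolic in one direction of time. The interior $L^p$ estimates [15] bound $u$ and $v$ in $W^{n,1}_p([-\frac12,\frac12]^2)$ for every $p<\infty$. Hence their $x$-derivatives of order less than $n$ are equicontinuous there. These derivatives must tend to zero, which contradicts $m(0,0)=1$. $\square$

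**Lemma 3.2.** *Let $\operatorname{Re}\ell\neq0$ and $\varepsilon\le1/6$. Let $c_0,c_1,c_2$ be continuous functions on $\mathbb R$ with $|c_i|\le\varepsilon|\operatorname{Re}\ell|$. Then*
$$y'=\ell y+c_0+c_1y+c_2y^2$$
*has exactly one solution with $|y|\le1$ on $\mathbb R$, and this solution satisfies $|y|\le3\varepsilon$.*

**Proof.** On bounded continuous functions, $d/ds-\ell$ has an inverse of norm at most $1/|\operatorname{Re}\ell|$. The map $y\mapsto(d/ds-\ell)^{-1}(c_0+c_1y+c_2y^2)$ therefore sends the unit ball into the ball of radius $3\varepsilon$, with Lipschitz constant at most $3\varepsilon\le\frac12$. $\square$

Write $\xi=-zx/2+z^nt$. A subscript $0$ on $F,\Sigma,\phi,\chi$ will mean evaluation at $x=t=0$.

**Theorem 3.1.** *There is $R=R(n)\ge1$ with the following property. If $(u,v)$ solves (2.4) and $|u|,|v|\le1$, then the series $\phi$ and $\chi$ converge for $|z|>R$, and $|\phi|,|\chi|\le\frac12$ there. Moreover,*

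$$EF_0=F\operatorname{diag}(e^{d_1},e^{d_2}), \tag{3.1}$$

*where $d_1,d_2$ are holomorphic in $|z|>R$ and*

$$d_1=\xi+g+O(z^{-1}),\qquad d_2=-\xi-g+O(z^{-1}),\qquad g_x=\frac{u-v}2, \tag{3.2}$$

$$|d_1-\xi|\le C(|x|+|t|). \tag{3.3}$$

**Proof.** By (2.3), the ratio $\psi_2/\psi_1$ also satisfies

$$\phi_t=V_{21}-2V_{11}\phi-V_{12}\phi^2. \tag{3.4}$$

By Lemma 3.1, $V=z^n\sigma+O(|z|^{n-1})$ uniformly on $\mathbb R^2$. Put $\kappa=\sin(\pi/4n)$ and

$$\mathcal D_1=\{|z|>R:\ |\operatorname{Re}z|>\kappa|z|\},\qquad \mathcal D_2=\{|z|>R:\ |\operatorname{Re}z^n|>\kappa|z|^n\}.$$

These two open sets cover $|z|>R$. Indeed, outside $\mathcal D_1$ the argument of $z$ is within $\pi/4n$ of $\pm\pi/2$. Since $n$ is even, this gives $|\operatorname{Re}z^n|\ge|z|^n\cos(\pi/4)$.

Take $R$ large. For $z\in\mathcal D_1$, apply Lemma 3.2 to the first equation in (2.2), on each line $t=\mathrm{const}$. For $z\in\mathcal D_2$, apply it to (3.4), on each line $x=\mathrm{const}$. In each case we obtain a function $\phi$ with $|\phi|\le C/|z|\le\frac12$. It is holomorphic in $z$, being a uniform limit of holomorphic iterates.

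We claim that this function solves both Riccati equations. Fix $z\in\mathcal D_2$ and $x_0$. Let $\psi$ solve (2.1) and (2.3) with $\psi(x_0,0)=(1,\phi(x_0,0))^T$. Then $\psi_2/\psi_1=\phi$ on the line $x=x_0$.

The matrix $U$ is bounded on $\mathbb R^2$. Hence there is $\epsilon>0$, independent of $x_0$, such that $|\psi_2|<|\psi_1|$ for $|x-x_0|\le\epsilon$ and all $t$. On each vertical line in this strip, $\psi_2/\psi_1$ is a solution of (3.4) bounded by $1$. By uniqueness it equals $\phi$. Stepping from strip to strip gives $\phi=\psi_2/\psi_1$ on the whole plane, which proves the claim for $\mathcal D_2$. For $\mathcal D_1$, exchange $x$ and $t$ and use the boundedness of $V$.

By uniqueness again, the two constructions agree on $\mathcal D_1\cap\mathcal D_2$. Thus $\phi$ is smooth in $(x,t)$, holomorphic in $|z|>R$, and $O(1/z)$. Its Laurent series solves (2.2), so it is the formal series of Section 2. The same proof applies to $\chi$.

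The columns of $F$ therefore span lines preserved by both Lax equations. This gives (3.1), where $d_1$ and $d_2$ vanish at the origin and

$$\mathrm dd_1=(U_{11}+u\phi)\,\mathrm dx+(V_{11}+V_{12}\phi)\,\mathrm dt,$$
$$\mathrm dd_2=(-U_{11}+v\chi)\,\mathrm dx+(-V_{11}+V_{21}\chi)\,\mathrm dt.$$

From $V=z^n\Sigma+\delta\sigma+O(z^{-1})$ and $\Sigma F=F\sigma$, the two coefficients of $\mathrm dt$ are $\pm(z^n+\delta)+O(z^{-1})$. This proves (3.2).

Finally, the coefficients of $\mathrm d(d_1-\xi)$ are holomorphic at $z=\infty$ and bounded by $C$ on $|z|=R+1$. The maximum principle gives (3.3) after $R$ is increased by one. $\square$

By (2.5), the convergence and the relations (3.1) and (3.2) hold for any solution with $|u|,|v|\le M$, with $R=R(n)M$.

## 4 Determinant representation of bounded solutions

Let $(u,v)$ be a bounded solution of (2.4). Its spectral data are the two functions

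$$\alpha=-\frac{\chi_0}{1-\phi_0\chi_0},\qquad\beta=-1-\phi_0,$$

which are holomorphic in $|z|>R$. For $j\ge0$ define

$$a_j=\frac1{2\pi i}\oint \alpha e^{2\xi}z^{-j-1}dz,\qquad b_j=\frac1{2\pi i}\oint \beta e^{-2\xi}z^{j-1}dz,$$

integrating over any circle of radius greater than $R$. These functions solve the linear equations $\partial_ta_j=2\partial^na_j$ and $\partial_tb_j=-2\partial^nb_j$.

Let $\mathbf a=(a_j)$, $\mathbf b=(b_j)$ and $\mathbf e=(1,0,0,\dots)$ be column vectors, and let

$$K_{ik}=\sum_{j\ge1}a_{i+j}b_{j+k},\qquad i,k\ge0.$$

We regard $K$ as an operator on the space $\mathcal H$ of sequences with $\sum|c_i|^2(3R)^{2i}<\infty$. Set

$$\tau=\det(I+K),\qquad\tau_1=\det(I+K+\mathbf a\mathbf b^T),\qquad\tau_2=\tau-\det(I+K+\mathbf e\mathbf b^T).$$

**Theorem 4.1.** *Let $n$ be even and let $(u,v)$ be any bounded solution of (2.4). Then $\tau,\tau_1,\tau_2$ are entire on $\mathbb C^2$, have no zeros on $\mathbb R^2$, and*

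$$u=\partial_x\ln\frac\tau{\tau_1},\qquad v=\partial_x\ln\frac\tau{\tau_2}. \tag{4.1}$$

*In particular, the solution is real analytic, extends meromorphically to $\mathbb C^2$, and is determined by its $x$-derivatives at one point.*

**Proof.** Cauchy's estimates give $a_j=O((4R)^{-j})$ and $b_j=O((2R)^j)$, locally uniformly on $\mathbb C^2$. In the normalized basis of $\mathcal H$, the entries of $K$ are thus $O((3/4)^i(2/3)^k)$. So $K$ is a holomorphic trace class function of $(x,t)$, and the three determinants are entire.

From now on $(x,t)$ is real. Let $J=\begin{pmatrix}1&0\\-1&1\end{pmatrix}$. Multiplication shows that

$$F_0^{-1}J=\begin{pmatrix}1&0\\0&(1-\phi_0\chi_0)^{-1}\end{pmatrix}\begin{pmatrix}1&\alpha\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\beta&1\end{pmatrix}.$$

Put $a=\alpha e^{2\xi}$, $b=\beta e^{-2\xi}$ and $G=e^{-g\sigma}EJe^{-\xi\sigma}$. The matrix $G$ is entire in $z$, with determinant $1$. By (3.1),

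$$G=Y\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\b&1\end{pmatrix},\qquad Y=e^{-g\sigma}F\operatorname{diag}\Big(e^{d_1-\xi},\frac{e^{d_2+\xi}}{1-\phi_0\chi_0}\Big). \tag{4.2}$$

The matrix $Y$ is holomorphic and invertible in $|z|>R$, and $Y(\infty)=I$ by (3.2).

Corresponding rows $(\zeta_1,\zeta_2)$ of $G$ and $(\eta_1,\eta_2)$ of $Y$ satisfy

$$\eta_1=\zeta_1-b\zeta_2,\qquad a\eta_1+\eta_2=\zeta_2. \tag{4.3}$$

Write $\zeta_2=\sum_{i\ge0}c_iz^i$, so that $\mathbf c=(c_i)\in\mathcal H$. By the first equation, the coefficient of $z^{-j}$ in $\eta_1$ is $-\sum_kb_{j+k}c_k$ for $j\ge1$. Insert this into the nonnegative powers of the second equation, and also take the constant term of the first. We obtain

$$(I+K)\mathbf c=\eta_1(\infty)\,\mathbf a+\eta_2(\infty)\,\mathbf e,\qquad \zeta_1(0)=\eta_1(\infty)+\mathbf b^T\mathbf c. \tag{4.4}$$

Next we show that $I+K$ is invertible. Suppose that $(I+K)\mathbf c=0$. On the annulus $2R<|z|<3R$ define

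$$\zeta_2=\sum c_iz^i,\qquad\zeta_1=(b\zeta_2)_+,\qquad\eta_1=-(b\zeta_2)_-,\qquad\eta_2=-(a\eta_1)_-,$$

where $(\cdot)_-$ retains the negative powers. Then $(a\eta_1)_+$ has coefficients $-K\mathbf c=\mathbf c$, so (4.3) holds. By (4.2), $(\eta_1,\eta_2)Y^{-1}=(\zeta_1,\zeta_2)G^{-1}$ on the annulus. The two sides define an entire function that vanishes at infinity. Hence $\mathbf c=0$, and $\tau\ne0$.

Now apply (4.4) to both rows, and use the formula for the determinant of a rank one perturbation:

$$G_{11}|_{z=0}=1+\mathbf b^T(I+K)^{-1}\mathbf a=\frac{\tau_1}\tau,\qquad G_{21}|_{z=0}=\mathbf b^T(I+K)^{-1}\mathbf e=-\frac{\tau_2}\tau.$$

By (2.6), the same entries equal $e^{-g-\tilde g}$ and $-e^{g-\tilde g}$. So $\tau_1$ and $\tau_2$ do not vanish. Since

$$(\tilde g+g)_x=u,\qquad(\tilde g-g)_x=v, \tag{4.5}$$

we obtain (4.1). The last assertion holds because the Laurent coefficients of $\alpha$ and $\beta$ are polynomials in the $x$-derivatives of $u$ and $v$ at the origin. $\square$

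If $u=0$, then $\alpha=0$ and $K=0$, and (4.1) reads $v=-\partial_x\ln b_0$. Thus (4.1) extends the Hopf–Cole transformation to two components.

## 5 Periodic and quasi-periodic solutions

We now derive the finite-gap ansatz from the existence of one period.

**Theorem 5.1.** *Let $n$ be even and let $(u,v)$ solve (2.4) with $|u|,|v|\le M$. Suppose that it is invariant under translation by some $(X,T)\in\mathbb R^2\setminus\{0\}$. Then it is of finite type, and its genus satisfies*

$$N\le C\,(1+|X|M+|T|M^n). \tag{5.1}$$

*In particular, every quasi-periodic solution with at most two frequencies is of finite type.*

**Proof.** By scaling, let $M=1$. Put $\ell=|X|+|T|$, $\mathcal M(z)=E(X,T,z)$ and $\eta(z)=d_1(X,T,z)$. The coefficients of $F$ are differential polynomials in $u$ and $v$, so $F(X,T,z)=F_0$. From (3.1) and $\det\mathcal M=1$ we get

$$\mathcal M-\mathcal M^{-1}=s\,\Sigma_0,\qquad s=2\sinh\eta,\qquad |z|>R.$$

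The function $s^2=(\operatorname{tr}\mathcal M)^2-4$ is entire. We first count its zeros in a fixed disc.

On a circle $|z|=r\ge1$, the mean square of $\operatorname{Re}(-Xz/2+Tz^n)$ is at least $r^2\ell^2/16$. By (3.3) we can therefore fix $r=r(n)>R$ such that $|\operatorname{Re}\eta(z_0)|\ge\ell$ at some point $z_0$ of this circle. Then $|s(z_0)|\ge2\sinh\ell$.

On $|z|=7r$ we have $|\eta|\le C\ell$, so $|s^2|\le4\sinh^2C\ell$ throughout $|z|\le7r$. Apply Jensen's inequality to the discs of radii $3r$ and $6r$ about $z_0$. The number of zeros of $s^2$ in $|z|\le2r$ is at most

$$\frac2{\ln2}\ln\frac{\sinh C\ell}{\sinh\ell}\le C'(1+\ell). \tag{5.2}$$

Choose $r_1\in(r,2r)$ with $s\ne0$ on $|z|=r_1$. Let $\Pi$ be an entire function whose zeros, with multiplicities, are exactly those of $s$ in $|z|>r_1$. On $|z|\ge r_1$ the quotient $s/\Pi$ has no zeros, so

$$s/\Pi=z^k\exp(\gamma_++\gamma_-),$$

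with $\gamma_+$ entire and $\gamma_-=O(z^{-1})$. By the argument principle, $2k$ is the number of zeros of $s^2$ in $|z|<r_1$. Define

$$W=\frac{E(\mathcal M-\mathcal M^{-1})E^{-1}}{\Pi\, e^{\gamma_+}}.$$

This matrix is traceless, satisfies (2.7), and is holomorphic in $|z|\le r_1$. By (3.1), it equals $z^ke^{\gamma_-}\Sigma$ for $|z|>r_1$. It is therefore a polynomial with leading term $\sigma z^k$. By (2.6), $(1,-1)^T$ is an eigenvector of $W|_{z=0}$. Thus $N\le k-1$, and (5.2) gives (5.1).

For the last assertion, consider the linear map $(x,t)\mapsto x\mathbf k+t\boldsymbol\omega$ into $\mathbb R^d$ with $d\le2$. Either it has a kernel or it is invertible. In both cases it sends a nonzero vector into $2\pi\mathbb Z^d$, and that vector is a period. $\square$

For a bounded solution of finite type, Lemma 2.1 shows that $\alpha$ and $\beta$ are algebraic. Formula (4.1) applies whether or not the curve

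$$\mathcal K:\quad y^2=Q(z)$$

is singular. When $Q$ has simple roots, the classical Baker–Akhiezer construction [2, 3] gives theta functions. We include the short derivation, since it yields both components explicitly and needs no branch point at $z=0$.

Let $\infty_\pm$ be the points of $\mathcal K$ where $y\sim\pm z^{N+1}$. Let $P_0=(0,y_0)$, where $y_0$ is the eigenvalue of $W|_{z=0}$ on $(1,-1)^T$. Fix a canonical homology basis. Let $\theta$ be the Riemann theta function and $\mathcal A$ the Abel map based at $\infty_+$.

Let $p$ and $q$ be Abelian integrals of the second kind, with zero $a$-periods and with poles only at $\infty_\pm$, where

$$p=\mp z/2+p_\pm+O(z^{-1}),\qquad q=\pm z^n+O(1).$$

Denote their vectors of $b$-periods by $2\pi i\mathbf p$ and $2\pi i\mathbf q$. The same paths are used for $\mathcal A$, $p$ and $q$.

**Theorem 5.2.** *Let $(u,v)$ be a bounded solution of finite type, and suppose that $Q$ has simple roots. Then there is $\mathbf d\in\mathbb C^N$ such that, with $\mathbf Z=x\mathbf p+t\mathbf q+\mathbf d$,*

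$$u=p_+-p(P_0)+\partial_x\ln\frac{\theta(\mathbf Z)}{\theta(\mathbf Z+\mathcal A(P_0))},$$
$$v=p_--p(P_0)+\partial_x\ln\frac{\theta(\mathbf Z)}{\theta(\mathbf Z+\mathcal A(P_0)-\mathcal A(\infty_-))}. \tag{5.3}$$

**Proof.** If $u\equiv0$ or $v\equiv0$, then $Q=W_{11}^2$, which is excluded. By analyticity we may move the origin so that $uv\ne0$ there. At the origin put

$$\varphi=\frac{y-W_{11}}{W_{12}}=\frac{W_{21}}{y+W_{11}}.$$

The vector $(1,\varphi)^T$ is an eigenvector of $W$ with eigenvalue $y$. By Lemma 2.1, $\varphi=\phi_0$ near $\infty_+$ and $\varphi=1/\chi_0$ near $\infty_-$. Also $W|_{z=0}\ne0$, since $z^2$ does not divide $Q$. Hence $\varphi(P_0)=-1$.

The divisor of $\varphi$ is $\infty_++D'-\infty_--D$. Here $D$ and $D'$ have degree $N$ and lie over the zeros of $W_{12}$ and $W_{21}$. Neither contains a full fibre of $z$, so both are nonspecial. Define

$$\Psi_1=e^{-g}\big(E\,(1,\varphi)^T\big)_1,\qquad\Psi_2=e^{g}\big(E\,(\varphi^{-1},1)^T\big)_2.$$

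Their finite poles are bounded by $D$ and $D'$, respectively. By (3.1) and (3.2), both are $e^{\pm\xi}O(1)$ at $\infty_\pm$. Moreover, $e^{-\xi}\Psi_1\to1$ at $\infty_+$ and $e^{\xi}\Psi_2\to1$ at $\infty_-$.

For small $(x,t)$, the Baker–Akhiezer theorem [3, Ch. III] states that the functions with these singularities and with poles bounded by $D$ are the multiples of

$$e^{xp(P)+tq(P)}\,\frac{\theta(\mathcal A(P)+x\mathbf p+t\mathbf q+\mathbf d)}{\theta(\mathcal A(P)+\mathbf d)}.$$

Here $-\mathbf d$ is $\mathcal A(D)$ plus the vector of Riemann constants. By Abel's theorem, the corresponding vector for $D'$ is $\mathbf d-\mathcal A(\infty_-)$.

The two normalizations at infinity determine the multiples. By (2.6), $\Psi_1(P_0)=e^{-g-\tilde g}$ and $\Psi_2(P_0)=e^{g-\tilde g}$. Taking logarithmic derivatives and using (4.5) gives (5.3) near the origin. Analytic continuation gives it everywhere. $\square$

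## 6 Sharpness

Two of our examples are built from one-sided Fourier series, a device familiar from Gasymov's potentials [16]. Linearizing (1.1) at $(u,v)=(1,-1)$ leads to the arc of frequencies

$$\lambda(s)=(k,\omega)=(2\sin s,\ 4\sin2s-16\sin s),\qquad \pi/3<s<\pi/2.$$

On this arc $\sqrt3<k<2$.

**Lemma 6.1.** *Let $S\subset(\pi/3,\pi/2)$, and suppose that $\lambda(S)$ lies in a subgroup $\Lambda\subset\mathbb R^2$ with a $\mathbb Z$-basis of $d$ elements. Then (1.1) has a quasi-periodic solution with frequencies in $\Lambda$, analytic on the $d$-torus and arbitrarily close to $(1,-1)$, with the following property. If it is of finite type, of genus $N$, then $S$ has at most $N$ elements.*

**Proof.** Put $u=1+p$, $v=-1+q$ and $\mathbf y=(p,q)^T$. We seek $\mathbf y$ in the Banach space of series

$$\mathbf y=\sum_{\lambda=(k,\omega)\in\Lambda,\ k\ge\sqrt3}\mathbf y_\lambda e^{i(kx+\omega t)},\qquad\|\mathbf y\|=\sum|\mathbf y_\lambda|e^{|\lambda|}.$$

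Here $|\lambda|$ is the $\ell^1$ norm of the coordinates of $\lambda$ in the basis. After division by $ik$, the Fourier coefficients of (1.1) read

$$L_\lambda\mathbf y_\lambda=\mathcal N(\mathbf y)_\lambda,\qquad L_\lambda=\begin{pmatrix}\nu-2ik&-4\\-4&\nu+2ik\end{pmatrix},\qquad\mathcal N(\mathbf y)=\binom{4pq-2p^2}{2q^2-4pq},$$

where $\nu=\omega/k+8$.

The bounded quadratic map $\mathcal N$ produces only frequencies with $k\ge2\sqrt3$. For these,
$$\det L_\lambda=\nu^2+4k^2-16\ge\tfrac23(\nu^2+4k^2),$$
so $L_\lambda^{-1}$ is uniformly bounded. At $\lambda=\lambda(s)$ we have $\nu=4\cos s$, and $L_\lambda$ annihilates $(1,e^{-is})^T$.

Let $\mathbf y^*$ have coefficients $\varepsilon_s(1,e^{-is})^T$ at the points $\lambda(s)$, $s\in S$, and no others. Choose all $\varepsilon_s\neq0$ and $\|\mathbf y^*\|$ small. The contraction principle then solves $\mathbf y=\mathbf y^*+L^{-1}\mathcal N(\mathbf y)$. This gives a solution of (1.1) whose coefficients on the arc are those of $\mathbf y^*$.

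Suppose that it has genus $N$. By Lemma 2.1, the coefficients of $W$ are differential polynomials in $u$ and $v$. So $W$ has a Fourier series supported in $\{0\}\cup\{k\ge\sqrt3\}$. Denote Fourier coefficients by superscripts. The mean of $W_x=[U,W]$ gives

$$[U^0,W^0]=0,\qquad U^0=\begin{pmatrix}1-z/2&1\\-1&z/2-1\end{pmatrix}.$$

Hence $W^0=P(z)U^0$, where $P$ is a polynomial of degree $N$.

For $s\in S$, the frequency $\lambda=\lambda(s)$ is not a sum of two nonzero frequencies of the support. Therefore

$$ikW^\lambda-[U^0,W^\lambda]=P(z)\,[U^\lambda,U^0]. \tag{6.1}$$

Take $z=2-2\cos s$. Then $U^0$ has the left eigenvector $\mathbf l=(e^{is},1)$ with eigenvalue $ik/2$, and the right eigenvector $\mathbf r=(1,-e^{is})^T$ with eigenvalue $-ik/2$. Multiplying (6.1) by $\mathbf l$ on the left and $\mathbf r$ on the right gives

$$0=-ikP(z)\,\mathbf lU^\lambda\mathbf r=-2ik\,P(z)\,\varepsilon_s(1-e^{is})\cos s.$$

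Thus $P(2-2\cos s)=0$ for every $s\in S$, and these roots are distinct. $\square$

**Theorem 6.1.**

*(a) There is $c>0$ such that, for every $(X,T)\ne(0,0)$, system (1.1) has a solution with $|u|,|v|\le2$, period $(X,T)$, and genus at least $c(|X|+|T|)-1$.*

*(b) System (1.1) has an analytic quasi-periodic solution with four frequencies that is not of finite type.*

*(c) For every odd $n\ge3$, the flow (2.4) has a real doubly periodic solution that is neither of finite type nor of the form (4.1).*

**Proof.** (a) The functions $1$, $k(s)$, $\omega(s)$ are linearly independent on $(\pi/3,\pi/2)$. Hence the range of $k(s)X+\omega(s)T$ is an interval of length at least a fixed positive multiple of $|X|+|T|$. We can therefore choose a finite set $S$, with at least $c(|X|+|T|)-1$ elements, on which $kX+\omega T\in2\pi\mathbb Z$.

Apply Lemma 6.1 to the group generated by $\lambda(S)$. The resulting solution has period $(X,T)$. It is of finite type by Theorem 5.1, and its genus is at least $\#S$.

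(b) Choose $s_0$ with $2\cos s_0=\sqrt2-1$. The conjugate $-\sqrt2-1$ lies outside $[-2,2]$, so $e^{is_0}$ is not a root of unity. Hence infinitely many of the numbers $js_0$ fall, modulo $2\pi$, in $(\pi/3,\pi/2)$. Let $S$ be the set of their residues.

The recurrence $\sin(j+1)s_0=(\sqrt2-1)\sin js_0-\sin(j-1)s_0$ shows that $\sin js_0\in\mathbb Z[\sqrt2]\sin s_0$ for all $j$. Thus $\lambda(S)$ lies in the group $(\mathbb Z[\sqrt2]\sin s_0)^2$, which has rank four. Since $S$ is infinite, the solution from Lemma 6.1 is not of finite type.

(c) Take $u=0$ and $v=-\Phi_x/\Phi$. Then $\chi=0$, and substitution in (2.2) shows that $1+\phi=\Phi^{-1}\sum_{j\ge0}z^{-j}\partial^j\Phi$. Hence $h_n=2\Phi^{-1}\partial^n\Phi$, and (2.4) holds whenever $\Phi_t=-2\partial^n\Phi$. For odd $n$ this equation has the smooth solution

$$\Phi=1+\frac14\sum_{j\ge1}e^{-\sqrt j}\cos\big(jx-2(-1)^{(n-1)/2}j^nt\big)\ge\frac12.$$

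Its Fourier coefficients do not decay exponentially, so neither $\Phi$ nor $v$ is analytic in $x$. This excludes (4.1).

It also excludes finite type. By Lemma 2.1, the coefficient of $z^N$ in $W$ has off-diagonal entries $-2u$ and $-2v$. Thus $W_x=[U,W]$ is a closed polynomial system of ordinary differential equations, and its solutions are analytic in $x$. $\square$

Thus, for (1.1), formula (4.1) covers every quasi-periodic solution, including some that no curve of finite genus produces. The examples in (a) and (b) are complex-valued. We do not decide whether three frequencies force finite type, and we do not characterize the pairs $(\alpha,\beta)$ that arise from bounded solutions.
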